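\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\state}{{\sf X}}
\newcommand{\Expect}{{\sf E}}
\newcommand{\IND}{{\mathbb I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\clH}{{\cal H}}
\newcommand{\clD}{{\cal D}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tav}{t_{\rm av}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\opn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Spectral Gap Governs the Mixing\\
of Generic Non-Reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are doubly stochastic chains on $n$ states whose nontrivial
eigenvalues all vanish and whose mixing time is of order $n$. We show
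that such behavior requires fine tuning. Take any finite chain, and
multiply its transition weights, or only its jump rates, by independent
random factors within $\epsilon$ of one; no transition between new pairs
of states is created. With high probability the resulting chain contracts
both the $L_2$ norm and relative entropy at a rate of order $\delta/L$ or
better, with an absolute prefactor. Here $\delta$ is its eigenvalue gap,
$\pi_*$ is its smallest stationary probability, and $L$ is of order
$\log(1/\epsilon\pi_*)$. This order is optimal. The mixing time is
$O(\delta^{-1}L\log\log(1/\pi_*))$, which for polynomially small
$\epsilon$ is the classical reversible bound up to an iterated logarithm.
An example shows that an unbounded correction of nearly this size is
necessary. For geometrically ergodic chains on a countable space, we show
that a spectral gap in $L_\infty^V$ which survives a random time change
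bounds the time needed for time averages to converge, with constants that
do not depend on $V$.
\end{abstract}

\section{Introduction and Main Results}

The spectral gap is the standard measure of the speed at which a Markov
chain approaches equilibrium; see, e.g., \cite{LP,MT}. For a reversible
chain it gives the asymptotic rate of convergence, and it also determines,
up to one logarithmic factor, the time at which convergence sets in.
Kontoyiannis and Meyn \cite{KM} showed that without reversibility the
asymptotic rate is still a spectral gap, provided the spectrum is taken in
a weighted space $L_\infty^V$, and that there may then be no gap in $L_2$.

The time at which convergence sets in is a different matter, and for
non-reversible chains the spectrum can misjudge it badly. In this paper we
show that such failures are exceptional. On every directed graph, and in
every small box of transition weights, the gap determines the mixing time
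up to logarithmic factors for all but a small fraction of the chains.

Throughout, $P$ is the kernel of an irreducible, aperiodic chain
$\{X(t)\}$ on a finite or countable space $\state$ with at least two
points, and $\pi$ is its invariant probability measure. We write
\[
\Pi=\one\otimes\pi,\qquad K_t=\frac1t\sum_{i=0}^{t-1}P^i .
\]
The operator norm on $L_2(\pi)$ is $\opn{\cdot}_2$, relative entropy is
$H(\mu\|\pi)$, and $\|\mu\|_\TV=\sup_A|\mu(A)|$. The letters $c,C$ denote
positive \emph{absolute} constants, which may change from line to line.

\subsection{Reversibility}

Let $\state$ have $n$ points, let $1=\lambda_1,\lambda_2,\dots,\lambda_n$
be the eigenvalues of $P$, and put
\[
\delta=1-\max_{j\ge2}|\lambda_j|,\qquad \pi_*=\min_x\pi(x),\qquad
\tmix=\min\Big\{t:\max_x\|P^t(x,\cdot)-\pi\|_\TV\le\tfrac14\Big\}.
\]
The number $\delta$ is the spectral gap of $P$ in $L_\infty^V$, for every
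$V$. If the chain is reversible, then $\opn{P^t-\Pi}_2=(1-\delta)^t$, and
\begin{equation}
\Big(\frac1\delta-1\Big)\log2\;\le\;\tmix\;\le\;
\Big\lceil\frac1\delta\log\frac4{\pi_*}\Big\rceil;
\label{e:rev}
\end{equation}
see \cite[Chapter~12]{LP}. In continuous time, relative entropy decays at
a rate of at least $c\delta/\log(1/\pi_*)$ \cite{DSC}.

The lower bound in \eqref{e:rev} holds for all chains, but the upper bound
does not. Jerison \cite{J} considered the chain on $\{1,\dots,n\}$ with
\begin{equation}
P(i,j)=\frac1{i(i+1)}\quad(j\le i<n),\qquad
P(i,i+1)=\frac i{i+1}\quad (i<n),\qquad P(n,j)=\frac1n .
\label{e:jer}
\end{equation}
Here $\pi$ is uniform and $P^n=\Pi$, so $\delta=1$; yet $\tmix$ is of
order $n$. Accordingly, his general bound is of order
$n\delta^{-1}\log(2/\delta)$. Mehta and Schulman \cite{MS} showed that
even the conductance,
\[
\min_{0<\pi(A)\le1/2}\ \frac1{\pi(A)}\sum_{x\in A}\pi(x)P(x,A^c),
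\]
can be as small as $n^{-1/2}$ when $\delta=1$ and $\pi$ is uniform. Since
$n$ is often exponentially large in applications, the non-reversible
theory mostly works with substitutes for $\delta$: the gaps of
reversibilizations \cite{F}, the pseudo-spectral gap \cite{Pa}, or the
singular values of the generator \cite{Ch,EL}.

\subsection{Generic chains}

Fix $\epsilon\in(0,\frac12]$. We perturb $P$ in one of two ways:
\begin{align*}
\text{\bf (H)}\qquad
&P_a(x,y)=a_xP(x,y)+(1-a_x)\IND\{x=y\};\\
\text{\bf (W)}\qquad
&P_a(x,y)=\frac{a_{xy}P(x,y)}{S_x(a)},\qquad
S_x(a)=\sum_z a_{xz}P(x,z).
\end{align*}
In both models the coordinates of $a$ are independent and uniform on
$[1-\epsilon,1]$. Model (W) changes the transition weights and preserves
the directed graph of $P$. Model (H) changes only the holding times. The
sequence of jumps has the same law as before, and the invariant measure is
proportional to $\pi(x)/a_x$.

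Our main result is the following. Hats indicate quantities that belong to
$\widehat P=P_a$.

\begin{theorem}
\label{t:main}
Let $P$ be any irreducible, aperiodic kernel on a finite space, let
$\epsilon,\eta\in(0,\frac12]$, and put
\[
L=\log\frac1{\epsilon\,\eta\,\widehat\pi_*}.
\]
In either model, with probability at least $1-\eta$, the following hold
for all $t\ge1$, all states $x$ and all initial laws $\mu$:
\begin{enumerate}
\item[\rm(i)]
$\opn{\widehat P^t-\widehat\Pi}_2\le2\exp(-c\,\widehat\delta\,t/L)$;
\item[\rm(ii)]
$H(\mu\widehat P^t\|\widehat\pi)\le
2\exp(-c\,\widehat\delta\,t/L)\,H(\mu\|\widehat\pi)$;
\item[\rm(iii)]
$\|\widehat K_t(x,\cdot)-\widehat\pi\|_\TV\le CL/(\widehat\delta\,t)$,
and the conductance of $\widehat P$ is at least $c\,\widehat\delta/L$;
\item[\rm(iv)]
$\widehat t_{\rm mix}\le
C\,\widehat\delta^{-1}L\,\log\log(8/\widehat\pi_*)$.
\end{enumerate}
\end{theorem}

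Nothing is assumed about the graph, the size of the nonzero entries of
$P$, or its eigenvectors. Since $\epsilon$ and $\eta$ enter only through
their logarithms, both may be taken to be $n^{-100}$ at the cost of a
constant factor. By (i), the pseudo-spectral gap
$\max_t t^{-1}(1-\opn{\widehat P^t-\widehat\Pi}_2^2)$ lies between
$c\,\widehat\delta/L$ and $2\widehat\delta$. Also, $L$ does not involve
the time scale of the chain. Applying model (H) to $I+hQ$ and letting
$h\downarrow0$ therefore gives the same theorem for an irreducible
generator $Q$ in continuous time.

Theorem~\ref{t:main} is a smoothed analysis in the sense of Spielman and
Teng \cite{ST}. The closest earlier results concern general matrices:
noise added to all entries, or to a random sparse set of entries, makes
the eigenvalues well conditioned \cite{Da,BKMS,SSZ}. Such noise destroys
the graph, and no result of that kind holds for noise confined to the
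diagonal or to the nonzero entries, as triangular matrices show. Noise of
the latter type controls only products of entries of the resolvent around
cycles, a phenomenon familiar from Rump's work on componentwise
conditioning \cite{Ru}. The main point of our proof is that, for a Markov
kernel, the cycles of length two already suffice.

\subsection{Geometric ergodicity}

Now let $\state$ be countable, and let the chain be geometrically ergodic
with Lyapunov function $V\colon\state\to[1,\infty)$. That is,
\begin{equation}
PV\le(1-\delta_0)V+b_0\IND_{A_0}
\label{e:V4}
\end{equation}
for a small set $A_0$ and constants $\delta_0>0$, $b_0<\infty$. Then
$P^t\to\Pi$ geometrically in the operator norm of
$L_\infty^V=\{F:\sup|F|/V<\infty\}$; see \cite[Theorem~16.0.1]{MT} and
\cite{KM}. In particular, $1$ is an isolated point of the spectrum, and it
is a simple pole of the resolvent with residue $\Pi$.

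In model (H) we have $P_aV-V=a\,(PV-V)$ and $P_a\ge P/2$, so every $P_a$
satisfies a condition of the form \eqref{e:V4} with the same $V$. Let
$\gamma(a)>0$ be the distance from $1$ to the rest of the spectrum of
$P_a$ on $L_\infty^V$. It is at least the $L_\infty^V$ spectral gap of
$P_a$. The conclusion of our second result concerns the
\emph{unperturbed} chain.

\begin{theorem}
\label{t:count}
Let $\epsilon,\eta\in(0,\frac12]$, and suppose that in model {\rm(H)} we
have $\gamma(a)\ge\gamma>0$ on an event of probability at least $\eta$.
Let $x_0\in\state$, and choose $p\in(0,\frac12]$ with
$\pi\{y:\pi(y)<p\}\le\pi(x_0)/20$. Then
\[
\|K_t(x_0,\cdot)-\pi\|_\TV\le\frac14
\qquad\text{for all }\ t\ge\frac C\gamma\log\frac1{\epsilon\eta p}.
\]
If $\state$ is finite, let $\tav$ be the least $t$ with
$\max_x\|K_t(x,\cdot)-\pi\|_\TV\le\frac14$, and let $\bar\gamma$ be a
median of $\gamma(a)$. Then
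\begin{equation}
\frac1{4\bar\gamma}\;\le\;\tav\;\le\;
\frac C{\bar\gamma}\log\frac1{\epsilon\pi_*}.
\label{e:av}
\end{equation}
\end{theorem}

A suitable $p$ always exists, and neither $V$ nor the constants in
\eqref{e:V4} appear in the bound. The time $\tav$ is known to be
comparable to the mean length of optimal stationary stopping rules
\cite{ALW}. Thus \eqref{e:av} describes these quantities by eigenvalues,
for every finite chain.

\subsection{Optimality}

The time scale $L/\widehat\delta$ in Theorem~\ref{t:main}(i)--(iii) cannot
be shortened. Take the chain \eqref{e:jer}, with $\eta=\frac12$ and
$e^{-n}\le\epsilon\le n^{-2}$. In both models
$\widehat P\ge(1-\epsilon)P$, so $\widehat P^n\ge(1-n\epsilon)\Pi$. Hence
$\widehat\pi_*\ge(1-n\epsilon)/n$ and
$(1-\widehat\delta)^n\le n\epsilon\le\sqrt\epsilon$, which gives
$L/\widehat\delta\le Cn$. But the chain moves up by at most one step at a
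time. If it starts from the uniform law on the lowest quarter of the
states, it stays in the lower half for $n/4$ steps. During this time the
distances in (i)--(iii) decrease by at most a constant factor.

It is natural to expect that the iterated logarithm in (iv) can be
removed, so that \eqref{e:rev} holds generically up to a constant. This is
false.

\begin{theorem}
\label{t:sharp}
There is a sequence of finite, irreducible, aperiodic chains, and numbers
$\epsilon\to0$, with the following property. In both models and for
\emph{every} value of $a$, the quantity $\Lambda=\log(1/\widehat\pi_*)$
lies between $c\log(1/\epsilon)$ and $C\log(1/\epsilon)$, and
\[
\widehat t_{\rm mix}\;\ge\;
c\,\frac{\Lambda}{\widehat\delta}\cdot\frac{\log\Lambda}{\log\log\Lambda}.
\]
\end{theorem}

So (iv) is optimal up to a factor $\log\log\log(1/\widehat\pi_*)$. We do
not close this remaining gap, and we do not treat uncountable state
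spaces.

\medskip

In Section~\ref{s:round} we define the round-trip time of a chain, show
that it controls mixing, and prove a stability property of generic
eigenvalues. The three theorems are proved in Section~\ref{s:proofs}.

\section{Spectra and Round Trips}
\label{s:round}

Except in Lemma~\ref{t:holder}, the space $\state$ in this section has
$n<\infty$ points. Define
\[
\kappa_t(x,y)=\sum_{i=0}^t\frac{P^i(x,y)}{\pi(y)}\,
\frac{P^{t-i}(y,x)}{\pi(x)}.
\]
Then $\kappa_t\ge0$ and $\kappa_t/t\to1$. The \emph{round-trip time} of
$P$ is the least integer $N\ge1$ such that
\begin{equation}
\kappa_t(x,y)\ge t/2\qquad\text{for all }x,y\in\state,\ t\ge N.
\label{e:N}
\end{equation}
In terms of the resolvent $G_z=(zI-P)^{-1}$,
\begin{equation}
G_z(x,y)G_z(y,x)=\pi(x)\pi(y)\sum_{t\ge0}\kappa_t(x,y)z^{-t-2},
\qquad|z|>1.
\label{e:gf}
\end{equation}

A lower bound on round trips does not by itself bound either leg from
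below. The first lemma shows that it does so after two steps.

\begin{lemma}
\label{t:holder}
Let $R(x,y)=r(x,y)\pi(y)$ be a Markov kernel on a countable space, with
$\pi R=\pi$. If $r(x,y)r(y,x)\ge\theta$ for all $x,y$ in a set $B$, then
$R^2(x,z)\ge\theta^2\pi(B)^3\pi(z)$ for all $x,z\in B$.
\end{lemma}

\begin{proof}
We have $\sum_y\pi(y)r(y,x)=\sum_y\pi(y)r(z,y)=1$. By H\"older's
inequality,
\[
\theta^{2/3}\pi(B)\le
\sum_y\pi(y)\,[r(x,y)r(y,z)]^{1/3}\,r(y,x)^{1/3}\,r(z,y)^{1/3}
\le\Big[\frac{R^2(x,z)}{\pi(z)}\Big]^{1/3}.\qedhere
\]
\end{proof}

Let $T$ be the norm of the fundamental kernel $Z=(I-P+\Pi)^{-1}$, as an
operator for the supremum norm. Since $Z\one=\one$, we have $T\ge1$.

\begin{proposition}
\label{t:round}
Every finite, irreducible, aperiodic chain satisfies the following, for
all $x$, $\mu$ and $t\ge1$.
\begin{enumerate}
\item[\rm(a)] $K_{4N}\ge\Pi/128$, \ $T\le513N$, \
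$\|K_t(x,\cdot)-\pi\|_\TV\le512N/t$, and the conductance is at least
$1/(512N)$.
\item[\rm(b)] $\opn{P^t-\Pi}_2\le2e^{-ct/N}$ and
$H(\mu P^t\|\pi)\le2e^{-ct/N}H(\mu\|\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $k_t(x,y)=K_t(x,y)/\pi(y)$. By \eqref{e:N},
\[
k_{2N}(x,y)k_{2N}(y,x)\ge\frac1{4N^2}\sum_{t=N}^{2N-1}\kappa_t(x,y)
\ge\frac18 .
\]
Lemma~\ref{t:holder} gives $K_{2N}^2\ge\Pi/64$. Comparing the coefficients
of the powers of $P$, we get $K_{4N}\ge K_{2N}^2/2\ge\Pi/128$.

Let $\|F\|_\infty\le1$ and $h=ZF-\pi(F)$, so that $\pi(h)=0$ and
$h-Ph=F-\pi(F)$. Then $\|h-K_{4N}h\|_\infty\le4N$ and
$\|K_{4N}h\|_\infty\le\frac{127}{128}\|h\|_\infty$. Hence
$\|h\|_\infty\le512N$. This bounds $T$, and it bounds the total variation
distance because $K_tF-\pi(F)=(h-P^th)/t$. Finally, if $\pi(A)\le\frac12$,
a union bound for the stationary chain gives
\[
\frac{\pi(A)}{256}\le\sum_{x\in A}\pi(x)K_{4N}(x,A^c)
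\le2N\sum_{x\in A}\pi(x)P(x,A^c).
\]

(b) By (a), averaging over time destroys a fixed fraction of the entropy.
We show that the chain performs such an averaging by itself, because the
duration of a round trip is spread out.

Let either $\Phi(s)=s^2$ and $F$ be real, or $\Phi(s)=s\log s$ and $F$ be
positive. Put
\[
\clH(F)=\pi(\Phi(F))-\Phi(\pi(F)),\quad F_u=P^uF,\quad M=5N,\quad
\Delta=\clH(F)-\clH(F_{4M}).
\]
By Jensen's inequality $\clH(F_u)$ is non-increasing in $u$, and by (a),
$\clH(K_{4N}F_u)\le\frac{127}{128}\clH(F_u)$. We will prove that
\begin{equation}
\Delta\ge2^{-21}\clH(F).
\label{e:drop}
\end{equation}
For a probability measure $\nu$ on $\{0,\dots,u\}$, define
\[
j_{u,z}(\nu)=\sum_i\nu(i)\Phi(F_{u-i}(z))
-\Phi\Big(\sum_i\nu(i)F_{u-i}(z)\Big),\qquad
J_u(\nu)=\sum_z\pi(z)j_{u,z}(\nu).
\]
For $\nu$ supported in $[0,M)$, let $\bar J(\nu)=\sum_{u=M}^{3M-1}J_u(\nu)$.
Write $k=k_M$, which is positive because $k_{2N}$ is, and define the
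probability measures
\[
\nu_{xy}(i)=\frac{P^i(x,y)}{M\,k(x,y)\,\pi(y)},\qquad 0\le i<M .
\]

\emph{Step 1: an upper bound for $\bar J(\nu_{xy})$.}
Let $\clD(s,s')=\Phi(s)-\Phi(s')-\Phi'(s')(s-s')\ge0$. For a random
variable $\xi$ and a constant $s'$, we have
$\Expect\,\clD(\xi,s')\ge\Expect\Phi(\xi)-\Phi(\Expect\xi)$, with equality
if $s'=\Expect\xi$. Thus, for the stationary chain and for $M\le u<3M$,
$0\le i<M$, $0\le l<4N$,
\[
\Expect\,\clD\big(F_{u-i}(X(i+l)),F_{u+l}(X(0))\big)
=\clH(F_{u-i})-\clH(F_{u+l})\le\Delta .
\]
Average over $i$ and $l$, and decompose according to the values $x,y,z$ of
$X(0)$, $X(i)$, $X(i+l)$. This gives
\begin{align*}
\Delta&\ge\sum_{x,y,z}\pi(x)\pi(y)k(x,y)\,\frac1{4N}\sum_{l<4N}P^l(y,z)
\sum_i\nu_{xy}(i)\,\clD\big(F_{u-i}(z),F_{u+l}(x)\big)\\
&\ge\sum_{x,y,z}\pi(x)\pi(y)k(x,y)\,K_{4N}(y,z)\,j_{u,z}(\nu_{xy}).
\end{align*}
Using $K_{4N}\ge\Pi/128$ and summing over $u$,
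\begin{equation}
\sum_{x,y}\pi(x)\pi(y)k(x,y)\bar J(\nu_{xy})\le256M\Delta .
\label{e:upper}
\end{equation}

\emph{Step 2: a lower bound.}
Variance and entropy are subadditive for functions of independent
variables \cite[Theorems~3.1 and~4.10]{BLM}. Applied to
$(i,i')\mapsto F_{u-i-i'}(z)$ under $\nu\otimes\nu'$, this says that
\[
J_u(\nu*\nu')\le\sum_{i'}\nu'(i')J_{u-i'}(\nu)+\sum_i\nu(i)J_{u-i}(\nu').
\]
All terms are nonnegative. So, for $\nu,\nu'$ supported in $[0,M)$,
\begin{equation}
\sum_{u=2M}^{3M-1}J_u(\nu*\nu')\le\bar J(\nu)+\bar J(\nu').
\label{e:sub}
\end{equation}
Let $U$ be uniform on the integers in $[N,5N)$, and abbreviate $k=k(x,y)$,
$k'=k(y,x)$. For $t<M$ we have
$\nu_{xy}*\nu_{yx}(t)=\kappa_t(x,y)/(M^2kk')$. By \eqref{e:N},
\[
\nu_{xy}*\nu_{yx}\ge\frac2{25kk'}\,U .
\]
Since $J_u$ is nonnegative and concave in $\nu$, it follows that
$J_u(\nu_{xy}*\nu_{yx})\ge2J_u(U)/(25kk')$. Moreover, for $2M\le u<3M$,
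\[
J_u(U)=\sum_tU(t)\clH(F_{u-t})-\clH(K_{4N}F_{u-M+1})
\ge Y:=\Big(\frac{\clH(F)}{128}-\Delta\Big)^+ .
\]
Insert these bounds in \eqref{e:sub} and multiply by
$kk'/(k+k')\le\min(k,k')$ to obtain
\[
\frac{2MY}{25(k+k')}\le k\bar J(\nu_{xy})+k'\bar J(\nu_{yx}).
\]
Under $\pi\otimes\pi$ the mean of $k+k'$ is $2$. Jensen's inequality and
\eqref{e:upper} now give $MY/25\le512M\Delta$, and \eqref{e:drop} follows.

Iterating \eqref{e:drop} with $\Phi(s)=s^2$ gives the $L_2$ bound. The
time reversal $P^*$ has the same $\kappa_t$, and hence the same $N$. The
density of $\mu P^t$ is $(P^*)^t(\mu/\pi)$, so \eqref{e:drop} for $P^*$
gives the entropy bound when $\mu$ has full support. The general case
follows by continuity.
\end{proof}

We turn to the dependence of the eigenvalues on $a$. A \emph{polydisc of
radius $\rho$} will mean the set of complex $a'$ with
$\|a'-a\|_\infty<\rho$.

\begin{lemma}
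\label{t:poly}
Let $\Psi\not\equiv0$ be a real polynomial in $m$ variables, of degree at
most $d$, where $d\geq1$. Let $a$ be uniform on a cube of side $\epsilon$.
With probability at least $1-\eta$, $\Psi$ has no zero in the polydisc of
radius $\epsilon\eta/(8m^2d^3)$.
\end{lemma}

\begin{proof}
Let $f$ be a real polynomial of degree at most $d$ in one variable. The
inequality $|f'|>M|f|$ can hold only within distance $d/M$ of a zero of
$f$, and so on a set of length at most $2d^2/M$. Now let $f$ take values
in a Euclidean space, and let $g$ be a standard Gaussian vector. Wherever
$\|f'\|>M\|f\|$, symmetry gives $|g\cdot f'|>M|g\cdot f|$ with probability
at least $\frac12$. By Fubini's theorem, the set of such points has length
at most $4d^2/M$.

Apply this to the tensors $\nabla^j\Psi$, $0\le j<d$, along each
coordinate direction, with $M=4md^3/(\epsilon\eta)$. With probability at
least $1-\eta$,
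\[
\|\nabla^{j+1}\Psi(a)\|\le\sqrt m\,M\,\|\nabla^j\Psi(a)\|,\qquad0\le j<d.
\]
Then $\Psi(a)\ne0$, as otherwise all derivatives would vanish at $a$.
Taylor's formula gives
$|\Psi(a')/\Psi(a)-1|\le e^{mM\|a'-a\|_\infty}-1<1$ when
$\|a'-a\|_\infty<1/(2mM)$.
\end{proof}

\begin{lemma}
\label{t:roots}
Every eigenvalue $\lambda$ of an $n\times n$ stochastic matrix lies within
$Cn^2(1-|\lambda|)$ of a root of unity of order at most $7n$.
\end{lemma}

\begin{proof}
By the theorem of Dmitriev and Dynkin \cite{DD}, every eigenvalue $\zeta$
of such a matrix lies in the angle at the vertex $1$ of the regular
$n$-gon inscribed in the unit circle. Hence
\[
|1-\zeta|\le\frac n2(1-\re\zeta)
\le\frac n2(1-|\zeta|)+\frac n4|1-\zeta|^2 ,
\]
so that $|1-\zeta|\le2/n$ implies $|1-\zeta|\le n(1-|\zeta|)$. We may
assume $\lambda\ne0$. By Dirichlet's approximation theorem, there is
$l\le7n$ such that $\zeta=\lambda^l$ has $|\arg\zeta|\le1/n$. This $\zeta$
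is an eigenvalue of the $l$th power of the matrix. If $1-|\zeta|\le1/n$,
then $|1-\zeta|\le2/n$ and the implication applies. Otherwise
$|1-\zeta|\le2\le2n(1-|\zeta|)$. In both cases
$|1-\lambda^l|\le14n^2(1-|\lambda|)$. The distance from $\lambda$ to the
nearest $l$th root of unity is at most $C|1-\lambda^l|$.
\end{proof}

\begin{lemma}
\label{t:stable}
Let $\rho=c\,\epsilon\eta\,n^{-20}$. In either model, with probability at
least $1-\eta$, the eigenvalues of $P_{a'}$, repeated according to
multiplicity, are given by holomorphic functions
$\lambda_1\equiv1,\lambda_2,\dots,\lambda_n$ on the polydisc of radius
$\rho$, and there
\begin{equation}
|\lambda_j(a')-\lambda_j(a)|\le1-|\lambda_j(a)|,\qquad j\ge2 .
\label{e:stable}
\end{equation}
\end{lemma}

\begin{proof}
Let $S=1$ in model (H) and $S=\prod_xS_x$ in model (W). The entries of
$A=SP_a$ are polynomials of degree at most $n$ in at most $n^2$ variables.
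Let $r$ be the largest number of distinct eigenvalues of $A$, over all
complex values of these variables. By the Vandermonde factorization,
$\det[\tr A^{i+j}]_{0\le i,j<r}$ is nonzero exactly where $A$ has $r$
distinct eigenvalues. Put
\[
\Psi=\det[\tr A^{i+j}]_{0\le i,j<r}\ \prod_\omega\det(\omega SI-A),
\]
where $\omega\ne1$ runs over the roots of unity of order at most $7n$.
This is a real polynomial of degree at most $50n^4$. It is not identically
zero, because $P$ is aperiodic. By Lemma~\ref{t:poly}, with probability at
least $1-\eta$ it has no zero in the polydisc of radius
$\rho_0=c\,\epsilon\eta\,n^{-16}$. Note that $S\neq0$ there as well.

On this polydisc the number of distinct eigenvalues of $P_{a'}$ is
constant. Locally, each of them is therefore the mean of an isolated
cluster of eigenvalues, so it is holomorphic and has constant
multiplicity. The polydisc is simply connected, and we obtain global
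branches $\lambda_j$, any two of which agree everywhere or nowhere. Since
$P_{a'}\one=\one$ and the eigenvalue $1$ is simple at $a$, we may take
$\lambda_1\equiv1$. The other branches omit every root of unity of order
at most $7n$.

Fix all the variables but one. We claim that $\lambda_j$ is constant or
injective on the resulting disc. Indeed, the eigenvalues are the zeros in
$z$ of $\det(zI-P_{a'})$ in model (H), and of
$\det[zS_x(a')\IND\{x=y\}-a'_{xy}P(x,y)]$ in model (W). Both determinants
are affine in each variable, since each variable enters only one row. If
$\lambda_j$ takes a value $z$ twice, then $z$ is an eigenvalue throughout
the disc. Some branch is then identically $z$ on the disc, and it equals
$\lambda_j$ because the two meet.

For $j\ge2$, let $\omega$ be the root of unity that Lemma~\ref{t:roots}
associates with $\lambda_j(a)$. By Koebe's one-quarter theorem, each
partial derivative of $\log(\lambda_j-\omega)$ is at most $8/\rho_0$ in
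modulus on the polydisc of radius $\rho_0/2$. On the polydisc of radius
$\rho_0/(8n^2)$ this gives
$|\lambda_j(a')-\omega|\le e|\lambda_j(a)-\omega|$, and hence
$|\lambda_j(a')-\lambda_j(a)|\le Cn^2(1-|\lambda_j(a)|)$. By the Schwarz
lemma, dividing the radius by $Cn^2$ yields \eqref{e:stable}.
\end{proof}

\section{Proofs}
\label{s:proofs}

We begin with Theorem~\ref{t:main}. The link between the two halves of
Section~\ref{s:round} is that the product in \eqref{e:gf} is a mixed
second derivative of the logarithm of a characteristic polynomial.

\medskip\noindent
{\em Proof of Theorem~\ref{t:main}. }
Fix $a$ in the event of Lemma~\ref{t:stable}. In this proof
$\pi,\delta,N,T,\kappa_t$ and $G_z$ all refer to $P_a$. Write
$\lambda_j=\lambda_j(a)$ and $\delta_j=1-|\lambda_j|$. It suffices to show
that
\begin{equation}
N\le CL/\delta .
\label{e:goal}
\end{equation}
Then (i)--(iii) follow from Proposition~\ref{t:round}. Part (iv) follows
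from (ii) and Pinsker's inequality, since $H(\mu\|\pi)\le\log(1/\pi_*)$.

Fix states $x,y$, possibly equal, and let
$D=I+u\diag(\IND_{\{x\}})+v\diag(\IND_{\{y\}})$ for small complex $u,v$.
Put $\theta=1$ in model (H) and $\theta=0$ in model (W). We first find
holomorphic functions $\mu_j(u,v)$, with $\mu_j(0,0)=\lambda_j-\theta$,
which list the eigenvalues of $D^{-1}(P_a-\theta I)$.

In model (H), this matrix is $P_{a'}-I$ with $a'=D^{-1}a$. So we take
$\mu_j=\lambda_j(a')-1$, and \eqref{e:stable} gives
\begin{equation}
|\mu_j(u,v)-\mu_j(0,0)|\le\delta_j,\qquad|u|,|v|\le\rho/8,\quad j\ge2.
\label{e:muH}
\end{equation}

In model (W), a Neumann series shows that $(zI-P_a+\Pi)^{-1}$ has norm at
most $2T$ when $|z-1|\le1/(2T)$. So $1$ is the only eigenvalue of $P_a$ in
this disc, and on its boundary
\[
G_z=(zI-P_a+\Pi)^{-1}+\frac\Pi{z-1}-\frac\Pi z
\]
has norm at most $6T$. For $|u|,|v|\le c\rho/T$, the Riesz projection
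$\Pi_{u,v}$ of $D^{-1}P_a$ for this disc is therefore holomorphic, has
rank one, and is within $CT(|u|+|v|)<\rho$ of $\Pi$. Thus
$h=\Pi_{u,v}\one$ satisfies
\[
\|h-\one\|_\infty<\rho,\qquad D^{-1}P_ah=\mu_1h,\qquad|\mu_1-1|\le1/(2T),
\]
with $\mu_1$ holomorphic. The weights $a'_{x'y'}=a_{x'y'}h(y')$ lie in the
polydisc of radius $\rho$, and
\[
P_{a'}(x',y')=\frac{P_a(x',y')h(y')}{P_ah\,(x')}
=\frac{(D^{-1}P_a)(x',y')\,h(y')}{\mu_1h(x')} .
\]
So we take $\mu_j=\mu_1\lambda_j(a')$, and \eqref{e:stable} gives
\begin{equation}
|\mu_j(u,v)-\mu_j(0,0)|\le2\delta_j+1/T,\qquad
|u|,|v|\le c\rho/T,\quad j\ge2 .
\label{e:muW}
\end{equation}

In both models,
$\det\big((z-\theta)D-P_a+\theta I\big)=\det D\,\prod_j(z-\theta-\mu_j)$.
Apply $-\partial_u\partial_v\log$ at $u=v=0$ to obtain
\begin{equation}
(z-\theta)^2G_z(x,y)G_z(y,x)=\IND\{x=y\}+\sum_{j=1}^n
\Big[\frac{\partial_u\mu_j\,\partial_v\mu_j}{(z-\lambda_j)^2}
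+\frac{\partial_u\partial_v\mu_j}{z-\lambda_j}\Big].
\label{e:id}
\end{equation}
Let $t\ge2$. By \eqref{e:gf}, $\pi(x)\pi(y)\kappa_t(x,y)$ is the sum of
the residues of $z^{t+1}G_z(x,y)G_z(y,x)$. Since $G_z-\Pi/(z-1)$ is
holomorphic at $1$, the residue there is $\pi(x)\pi(y)(t+\alpha)$, where
$\alpha=\alpha(x,y)$ is real and does not depend on $t$. By \eqref{e:id},
the other residues add up to $\sum_{j\ge2}R_j$, where
\[
R_j=f_t'(\lambda_j)\,\partial_u\mu_j\,\partial_v\mu_j
+f_t(\lambda_j)\,\partial_u\partial_v\mu_j,\qquad
f_t(z)=\frac{z^{t+1}}{(z-\theta)^2}.
\]
We bound the derivatives of $\mu_j$ by Cauchy's estimates. In model (H),
\eqref{e:muH} and $|\lambda_j-1|\ge\delta_j$ give
$|R_j|\le C\rho^{-2}(t+1/\delta_j)e^{-\delta_jt}$. In model (W) we have
$f_t(z)=z^{t-1}$, and \eqref{e:muW} gives
$|R_j|\le C\rho^{-2}[(1+T\delta_j)^2t+T(1+T\delta_j)]e^{-\delta_jt}$. In
either case,
\[
|R_j|\le C\rho^{-2}(1+T\delta_j)^2(t+1/\delta_j)e^{-\delta_jt}.
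\]
For $t\ge1/\delta$ we have $1+T\delta_j\le(1+T\delta)\delta_jt$ and
$1/\delta_j\le t$. Therefore, for $t\ge\max(2,1/\delta)$,
\[
|\kappa_t(x,y)-t-\alpha|\le B\,t\,e^{-\delta t/2},\qquad
B=\frac{Cn(1+T\delta)^2}{\rho^2\pi_*^2}\ge1 .
\]

The right-hand side is at most $t/4$ for
$t\ge t_0=\lceil2\delta^{-1}\log(4B)\rceil$. The unknown constant $\alpha$
is now controlled by positivity: $\kappa_{t_0}\ge0$ forces
$\alpha\ge-\frac54t_0$. Hence
$\kappa_t\ge\frac34t-\frac54t_0\ge t/2$ for $t\ge5t_0$. As $t_0$ does not
depend on $x,y$, we get $N\le5t_0$. Using $n\le1/\pi_*$ and $T\le513N$,
\[
N\delta\le C\big[L+\log(1+N\delta)\big].
\]
Since $L\ge1$, this implies \eqref{e:goal}.
\qed

\medskip

On an infinite space no characteristic polynomial is available. We replace
Lemma~\ref{t:stable} by a fractional moment bound for a rank-two
perturbation, an idea taken from Aizenman and Molchanov \cite{AM}.

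\medskip\noindent
{\em Proof of Theorem~\ref{t:count}. }
Let $\ell=\log(1/\epsilon\eta p)\ge1$, $\sigma=\gamma/(32\ell)$ and
$B=\{y:\pi(y)\ge p\}$. Define the Markov kernel
\[
R=\sigma\sum_{i\ge0}(1+\sigma)^{-i-1}P^i,\qquad r(x,y)=R(x,y)/\pi(y).
\]
The main step is to show that
\begin{equation}
r(x,y)r(y,x)\ge c,\qquad x,y\in B.
\label{e:rr}
\end{equation}
By the strong Markov property $R(\cdot,x)\le R(x,x)$, and averaging over
$\pi$ gives $r(x,x)\ge1$. So we may assume $x\ne y$.

Write $m_z=1/a_z\in[1,2]$; each $m_z$ has density at most $1/\epsilon$. By
Fubini's theorem we can fix all the $m_z$ other than $m_x,m_y$ so that
$\gamma(a)\ge\gamma$ on a set $\Omega$ of pairs $(m_x,m_y)$ of probability
at least $\eta$. For such pairs, the operator
\[
g(s)=s\,\big(s\diag(m)+I-P\big)^{-1}=s\,\big((1+s)I-P_a\big)^{-1}\diag(a)
\]
on $L_\infty^V$ is holomorphic in $|s|<\gamma$, with
$g(0)=\Pi/\pi(m)\ge\Pi/2$.

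Let $\Gamma$ be the $2\times2$ block of $g(s)$ indexed by $\{x,y\}$. Let
$\Gamma^0$ be its value at a fixed point $m^0\in\Omega$, and put
$E=\diag(u,v)$, where $u=m_x-m_x^0$ and $v=m_y-m_y^0$. The resolvent
identity gives $\Gamma^0-\Gamma=\Gamma E\Gamma^0$. Hence
$(I-E\Gamma)(I+E\Gamma^0)=I$ and $\Gamma=\Gamma^0(I+E\Gamma^0)^{-1}$. The
determinant $W=\det(I+E\Gamma^0)$ is affine in each of $u,v$ and is
nonzero on $\Omega$. A direct computation gives
\[
\Gamma_{xy}\Gamma_{yx}=\frac{\Gamma^0_{xy}\Gamma^0_{yx}}{W^2}
=\frac{\partial_uW}W\Big(\frac{\partial_vW}W
-\frac{\partial_u\partial_vW}{\partial_uW}\Big)
\]
almost everywhere on $\Omega$, where the last ratio is read as $0$ if
$\partial_u\partial_vW=0$. When one of the two variables is held fixed,
each of the three ratios is either zero or of the form $1/(\xi-\zeta)$,
where $\xi$ is the other variable and $\zeta\in\mathbb C$ is constant. We
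have $\Expect|\xi-\zeta|^{-1/2}\le C\epsilon^{-1/2}$. So, by the
Cauchy--Schwarz inequality,
\[
\Expect\big[|\Gamma_{xy}\Gamma_{yx}|^{1/4}\IND_\Omega\big]
\le C\epsilon^{-1/2},\qquad|s|=\gamma/2 .
\]
There is thus a point of $\Omega$ at which the mean of
$|\Gamma_{xy}\Gamma_{yx}|^{1/4}$ over this circle is at most
$C\epsilon^{-1/2}/\eta$. Fix this point, and let
$f(s)=\Gamma_{xy}\Gamma_{yx}/(\pi(x)\pi(y))$. Since $|f|^{1/4}$ is
subharmonic,
\[
|f(s)|\le C\epsilon^{-2}\eta^{-4}p^{-2}\le e^{C\ell}
\quad\text{for }|s|\le\gamma/4,\qquad\text{and}\qquad f(0)\ge\tfrac14 .
\]

On the line $\re s=\sigma$ we have $|1+sm_z|\ge1+\sigma$ for all $z$. With
$Q=(I+s\diag(m))^{-1}$, the series $g(s)=s\sum_i(QP)^iQ$ converges,
because the powers of $P$ are bounded on $L_\infty^V$. It is dominated
entrywise by $(|s|/\sigma)R$. Also $|s|=|s-2\sigma|$ on this line. Now
consider $\sigma^2f(s)/(s-2\sigma)^2$ on the half-disc
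$\{|s-\sigma|<\gamma/8,\ \re s<\sigma\}$. Its modulus is at most
$r(x,y)r(y,x)$ on the diameter, at most $e^{C\ell}$ on the arc, and at
least $\frac1{16}$ at $0$. The harmonic measure $\omega$ of the arc, seen
from $0$, is at most $16\sigma/\gamma=1/(2\ell)$. By the two-constants
theorem,
\[
\tfrac1{16}\le[r(x,y)r(y,x)]^{1-\omega}e^{C\ell\omega},
\]
and \eqref{e:rr} follows.

Since $\pi(B)\ge\frac{19}{20}$, Lemma~\ref{t:holder} gives
$R^2(x,\cdot)\ge c\,\pi(\cdot\cap B)$ for $x\in B$. Let
$\nu_k=R^{2k}(x_0,\cdot)$ and $d_k=\|\nu_k-\pi\|_\TV$. As
$\nu_k\le\pi/\pi(x_0)$, both $\nu_k$ and $\pi$ give mass at most
$\frac1{20}$ to $B^c$. So the positive and negative parts of $\nu_k-\pi$
each have mass at least $d_k-\frac1{20}$ on $B$, and
\[
d_{k+1}\le d_k-c\,(d_k-\tfrac1{20})^+ .
\]
Hence $d_k\le\frac18$ for an absolute constant $k$. The kernel $R^{2k}$ is
an average of powers $P^i$ with mean exponent $2k/\sigma$, and
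$\|K_t(x_0,\cdot)-P^iK_t(x_0,\cdot)\|_\TV\le i/t$. Therefore
\[
\|K_t(x_0,\cdot)-\pi\|_\TV\le\|\nu_kK_t-\pi\|_\TV+\frac{2k}{\sigma t}
\le\frac18+\frac{2k}{\sigma t},
\]
which proves the first assertion.

Taking $p=\pi_*$ and $\eta=\frac12$ gives the upper bound in
\eqref{e:av}. For the lower bound, let $P_ah=\lambda h$ with
$\lambda\ne1$, and normalize $h$ so that its range has diameter $1$. As
$h$ has mean zero under the invariant law of $P_a$, we have
$\|h\|_\infty\le1$. Then $\|h-Ph\|_\infty\le2|1-\lambda|$, and so
$\|h-K_th\|_\infty\le t|1-\lambda|$. For $t=\tav$ the range of $K_th$ has
diameter at most $\frac12$. Thus $1\le\frac12+2\tav|1-\lambda|$, that is,
$\gamma(a)\ge1/(4\tav)$ for every $a$.
\qed

\medskip

Finally we construct the example. The chain remembers the time modulo
several primes. Each of these clocks is erased somewhere on every cycle of
an underlying graph, so the eigenvalues do not detect it. Along a typical
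long path, however, at least one clock survives. The erasing sets are
defined by the minimal-subword rule used in string sampling \cite{SWA}.

\medskip\noindent
{\em Proof of Theorem~\ref{t:sharp}. }
Let $k$ be large and $d=3\,(2k+2)!$. Let $p_1,\dots,p_d$ be the $d$
smallest primes above $10d$, so that $\sum_i1/p_i\le\frac1{10}$. Put
\[
q=p_1\cdots p_d,\quad w=2\lceil\log_2q\rceil,\quad b=2^{2w}\ge q,\quad
\beta=b^{-10},\quad\epsilon=b^{-20}.
\]
Then $d\le w\le Cd\log d$, so $k$ is of order $\log w/\log\log w$. Below,
$o(1)$ refers to $k\to\infty$, and all estimates are uniform in $a$.

\emph{Step 1: the erasing sets.}
Let $A$ be the kernel on the $b$ binary words of length $2w$ which deletes
the first bit and appends a fair bit. The rows of $A^{2w}$ are uniform.
Call the first $w$ bits of a word its \emph{prefix}. Given a total order
on $\{0,1\}^w$, let $E$ be the set of words whose prefix is minimal among
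their $w+1$ subwords of length $w$. Every closed walk of $A$ meets $E$,
namely at a word of the walk whose prefix is least.

Let $v_0,v_1,\dots$ be the stationary $A$-chain. Any two of its prefixes
agree with probability $2^{-w}$, so the first $(k+1)w$ prefixes are
distinct with probability $1-o(1)$. Split them into $2k+2$ consecutive
blocks of size $w/2$. If they are distinct and the order is uniformly
random, the block minima are decreasing with probability $1/(2k+2)!$. In
that case none of $v_0,\dots,v_{kw}$ lies in $E$, because each of these
words contains the minimum of the next block as a subword. With $d$
independent orders, this happens for at least one of them with probability
at least $1-e^{-3}-o(1)$. We can therefore fix sets $E_1,\dots,E_d$, each
meeting every closed walk, such that
\begin{equation}
\Pr\{\text{for some }i,\text{ none of }v_0,\dots,v_{kw}
\text{ lies in }E_i\}\ge0.9 .
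\label{e:avoid}
\end{equation}

\emph{Step 2: the chain.}
For a word $v$ let $q_v=\prod_{i:\,v\notin E_i}p_i$, and let $J_v$ denote
a uniform element of $\{q_v,2q_v,\dots,q\}$, drawn afresh at each use. The
states are the triples $(v,r,j)$ with $0\le r\le b$ and $1\le j\le q$. If
$j>1$, the chain moves to $(v,r,j-1)$. The remaining transitions are
\begin{align*}
(v,0,1)&\to(v,0,q)\ \text{ with probability }1-\beta,
\text{ and otherwise to }(v,1,J_v);\\
(v,r,1)&\to(v,r+1,J_v)\ \text{ for }1\le r<b;\\
(v,b,1)&\to(v',0,q)\ \text{ with probability }A(v,v').
\end{align*}
This chain is irreducible. Its aperiodicity will follow from Step~3 with
$a\equiv1$.

Under $P_a$ the successive words form a Markov chain with transition
probabilities $A(v,v')(1+O(\epsilon))$, so its invariant law is at least
$1/(2b)$ at every word. The passage through one word lasts at most
$Cq/\beta$ steps on average, and it visits any given state above that word
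with probability at least $1/(2q)$. Hence
$c\,b^{-13}\le\widehat\pi_*\le b^{-1}$. So $\Lambda$, $\log(1/\epsilon)$
and $w$ are of the same order.

\emph{Step 3: the gap satisfies $\widehat\delta\ge\beta/(4q)$.}
Suppose $P_ah=zh$, with $h\ne0$ and $1-\beta/(4q)\le|z|\le1$. We show that
$z=1$. In both models the equation can be written as
$h(x)=z^{-1}\sum_yP(x,y)(1+O(\epsilon))h(y)$. Let $g(v)=h(v,0,q)$. The
equation expresses all other values of $h$ through $g$, so $g\ne0$.
Eliminating them gives $g=Mg$, where
\[
M(v,v')=\frac{\beta}{z^q-1+\beta+O(q\epsilon)}\
\prod_{r=1}^b\big(\Expect z^{-J_v}+O(q\epsilon)\big)\
A(v,v')(1+O(\epsilon)).
\]
Since $|z^q|\ge1-\beta/4$, the fraction has modulus at most
$\frac43+o(1)$, and the product over $r$ has modulus at most $1+o(1)$. So
the absolute row sums of $M$ are at most $2$. If $|z^q-1|>3\beta$, they
are all below $1$, which is impossible. Thus $|z-\omega|\le C\beta/q$ for
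some $q$th root of unity $\omega$, and
$\Expect z^{-J_v}=\Expect\,\omega^{-J_v}+O(\beta)$.

Suppose $\omega\ne1$, and let $p_i$ divide its order. For $v\in E_i$ we
have $\omega^{q_v}\ne1$, so $\Expect\,\omega^{-J_v}=0$. The corresponding
row of $M$ has absolute sum at most $2(C\beta)^b<2^{-b}$. Start at a word
where $|g|$ is maximal, and move repeatedly to a successor at which $|g|$
is at least half its current value. This walk meets $E_i$ within $b-1$
steps, as otherwise it would contain a closed walk avoiding $E_i$. At that
word $|g|\ge2^{-(b-1)}\max|g|$, contradicting the bound on the row sum.

Hence $\omega=1$. Then $M=\phi A+O(b^{-9})$ in the row-sum norm, where
$\phi=\beta/(z^q-1+\beta)$ has modulus at most $\frac43$. So
$M^{2w}=\phi^{2w}A^{2w}+O(b^{-7})$, and after scaling $h$ we have
$g=1+O(b^{-7})$. Since $|z-1|\le C\beta/q$ and $b\beta=o(1)$, the
eigenvalue equation now gives $h=1+o(1)$ at every state. In particular
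$\widehat\pi(h)\ne0$, which forces $z=1$.

\emph{Step 4: the mixing time.}
Start the unperturbed chain at $(v_0,0,q)$ with $v_0$ uniform, and let
$t_1=\lfloor kwq/(20\beta)\rfloor$. The expected number of departures from
the level $r=0$ by time $t_1$ is at most $\beta t_1/q\le kw/20$. By
Markov's inequality and \eqref{e:avoid}, with probability at least $0.85$
there is an $i$ such that no word visited by time $t_1$ lies in $E_i$. On
this event every step decreases $j$ by one modulo $p_i$. So, for every
$t\le t_1$, the chain at time $t$ lies in
\[
B_t=\{(v,r,j):\ j\equiv-t\ (\mathrm{mod}\ p_i)\text{ for some }i\}.
\]
The $P_a$-chain can be coupled to agree with this one up to time $t_1$,
with probability at least $1-\epsilon t_1=1-o(1)$. On the other hand, the
average of $\widehat\pi(B_t)$ over $t_1-q<t\le t_1$ is at most
$\sum_i1/p_i\le\frac1{10}$. So for some such $t$ the law of the
$P_a$-chain is at distance more than $\frac14$ from $\widehat\pi$.
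Together with Step~3, this gives
\[
\widehat t_{\rm mix}>t_1-q\ge c\,\frac{kwq}\beta
\ge c\,\frac{kw}{\widehat\delta}.
\]
Since $w$ is of order $\Lambda$ and $k$ is of order
$\log\Lambda/\log\log\Lambda$, the theorem follows.
\qed

\end{document}
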